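\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\isop}{i_V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}

\title{The isoperimetric number of $2$-arc transitive and $t$-distance transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Babai and Szegedy asserts that a $2$-arc transitive graph with diameter $d$ has vertex-isoperimetric number at least $c/\sqrt d$. We prove this for graphs of girth at most $4$, with $c=1/8$, and show that it fails for every larger girth. More generally, we obtain a bound $c/\sqrt d$ for every $t$-distance transitive graph of valency at least $3$ that contains an isometric cycle of even length at most $2t$. We obtain it with no condition on cycles for all distance transitive graphs of valency at least $3$, and for all $8$-distance transitive graphs of sufficiently large valency. In the last statement $8$ cannot be replaced by $7$.

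\medskip

{\it Keywords:}~ vertex-isoperimetric number; $2$-arc transitive graph; distance transitive graph; spectral gap; diameter

{\it AMS subject classification (2020):}~ 05C48, 05E18, 05C50
\end{abstract}

\section{Introduction}
\label{sec:int}

A highly symmetric graph of small diameter cannot have a narrow bottleneck. This paper is about how much symmetry is needed for a graph to expand as well as the hypercube of the same diameter.

Graphs are finite, simple and connected unless we say otherwise. For a set $X$ of vertices of $\Gamma=(V,E)$, let $N(X)$ consist of the vertices outside $X$ that have a neighbour in $X$. The \emph{vertex-isoperimetric number} of $\Gamma$ is
$$
\isop(\Gamma)=\min\left\{\frac{|N(X)|}{|X|}: X\subseteq V,\ 0<|X|\le \frac{|V|}{2}\right\}.
$$
We write $\partial(x,y)$ for distance, $d$ for the diameter, $k$ for the valency and $\theta$ for the second largest adjacency eigenvalue. A graph is \emph{$s$-arc transitive} if its automorphism group is transitive on vertices and on non-backtracking walks of length $s$. It is \emph{$t$-distance transitive} if, for each $i\le \min\{t,d\}$, this group is transitive on ordered pairs of vertices at distance $i$. It is \emph{distance transitive} if this holds with $t=d$. An $s$-arc transitive graph is $s$-distance transitive. A cycle in $\Gamma$ is \emph{isometric} if distances along it agree with distances in $\Gamma$.

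Babai and Szegedy \cite{BS} proved that $\isop(\Gamma)\ge 1/(d+1)$ for every vertex-transitive graph, and cycles show that the order $1/d$ cannot be improved. For the hypercube the order is $1/\sqrt d$, by Harper's theorem \cite{Harper}. Babai and Szegedy asked for reasonable symmetry conditions that force this larger rate. Their conjecture, in the form recorded by Elvey-Price, Surani and Zhou \cite{EPSZ}, is that $\isop(\Gamma)\ge c/\sqrt d$ for all $2$-arc transitive graphs, with an absolute constant $c>0$. Cycles must of course be left out, so the case of interest is $k\ge3$.

Bounds of the desired order are known for particular families. Motivated by the conjecture, the authors of \cite{EPSZ} estimated $\isop$ closely for the point-hyperplane incidence graphs of $\mathrm{PG}(n,q)$, which have diameter $3$. Christofides, Ellis and Keevash \cite{CEK} treated the Johnson graphs. For $2$-arc transitive graphs of girth $4$, curvature methods \cite{CHLZ,KKRT} lead to a bound of order $1/\sqrt k$, but $k$ can be arbitrarily large in comparison with $d$. For the spectral gap, Pyber and Skresanov \cite{PS} showed that $k-\theta\ge k/(8d^2)$ in every distance-regular graph.

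Our first result determines the girths for which the conjecture is true.

\begin{thm}
\label{thm:girth}
Every $2$-arc transitive graph $\Gamma$ of girth at most $4$ satisfies
$$
\isop(\Gamma)\ge\frac{1}{8\sqrt d}.
$$
For every $g\ge5$ there are $2$-arc transitive graphs $\Gamma$ of girth $g$, valency at least $3$ and arbitrarily large diameter with $\isop(\Gamma)=O_g(1/d)$.
\end{thm}

Arc transitivity would not be enough in the first part, as one sees by doubling every vertex of a long cycle. What matters is that the symmetry extends halfway round an even cycle.

\begin{thm}
\label{thm:even}
There is an absolute constant $c>0$ with the following property. Let $t\ge2$, and let $\Gamma$ be a $t$-distance transitive graph of valency $k\ge3$ that contains an isometric cycle of even length at most $2t$. Then
\begin{equation}
\label{eq:main}
\isop(\Gamma)\ge\frac{c}{\sqrt d}\qquad\text{and}\qquad k-\theta\ge\frac{ck}{d}.
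\end{equation}
\end{thm}

The next theorem answers the question of Babai and Szegedy with a condition on symmetry alone.

\begin{thm}
\label{thm:eight}
There are absolute constants $c>0$, $k_0$ and $t_0$ such that \eqref{eq:main} holds for
\begin{enumerate}[\rm (a)]
\item every $8$-distance transitive graph of valency at least $k_0$;
\item every $t_0$-distance transitive graph of valency at least $3$, and in particular every distance transitive graph of valency at least $3$.
\end{enumerate}
On the other hand, for every $e\ge1$ there are $7$-distance transitive graphs $\Gamma$ of valency $3^e+1$ and arbitrarily large diameter with $\isop(\Gamma)=O_e(1/d)$.
\end{thm}

Hypercubes show that all the lower bounds above have the best possible order. We do not compute $k_0$ or $t_0$, and we do not know whether $t_0=8$ is admissible. Theorem \ref{thm:eight} relies on the classification of finite simple groups through \cite{vBS,Weiss}. Its special case of distance transitive graphs does not, and neither do Theorems \ref{thm:girth} and \ref{thm:even}.

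Several of our tools come from earlier work. We pass from the spectral gap to $\isop$ by Ledoux's semigroup argument \cite{Ledoux}, which was adapted to graphs in \cite{KKRT}. The use of the second eigenspace to restrict local structure goes back to Terwilliger and Neumaier (see \cite[Section 4.4]{BCN}), and an approximate version for geometric distance-regular graphs is due to Kivva \cite{Kivva}. Related arguments appear in the classification by Koolen and Shpectorov \cite{KS} of distance-regular graphs whose metric is of negative type. Our examples of poor expansion come from the standard technique of lifting automorphisms to abelian covers (see \cite{Djokovic}).

In section \ref{sec:lb} we prove \eqref{eq:main} for two types of graphs, rich in quadrangles and in hexagons respectively. Section \ref{sec:ub} contains the examples. In section \ref{sec:gap} we show that a graph as in Theorem \ref{thm:even} or \ref{thm:eight} has one of the two types if its spectral gap is small. The proofs are completed in section \ref{sec:proofs}.

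\section{Lower bounds for $\isop(\Gamma)$}
\label{sec:lb}

Let $\Gamma$ be a non-complete $t$-distance transitive graph, where $2\le t\le d$. If $\partial(x,y)=i\le t$, let $c_i$, $a_i$ and $b_i$ be the numbers of neighbours of $y$ at distance $i-1$, $i$ and $i+1$ from $x$. Write $\theta=(1-\eps)k$. Then $0<\eps\le1$, by interlacing.

Project the characteristic vector of a vertex $x$ onto the $\theta$-eigenspace and scale the result to a unit vector $\hat x$. Then
\begin{equation}
\label{eq:eig}
\sum_{y\sim x}\hat y=\theta\hat x,\qquad \sum_{x\in V}\hat x=0.
\end{equation}
If $\partial(x,y)=i\le t$, then $u_i=\ip{\hat x}{\hat y}$ depends only on $i$. We have $u_1=1-\eps$, so the triangle inequality gives
\begin{equation}
\label{eq:tri}
\|\hat x-\hat y\|^2\le 2\eps\,\partial(x,y)^2\qquad(x,y\in V).
\end{equation}
Put $\delta_i=u_i-u_{i+1}$. By \eqref{eq:eig},
\begin{equation}
\label{eq:rec}
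\delta_0=\eps,\qquad b_i\delta_i=c_i\delta_{i-1}+\eps ku_i\qquad(1\le i<t).
\end{equation}
Let $\kappa=\delta_1/\eps=(\theta+1)/b_1$, so that $1-u_2=(1+\kappa)\eps$. Since $b_1<k$, and by \eqref{eq:tri}, we have $1-\eps\le\kappa\le3$. If $\Delta$ is the graph induced on the neighbours of $x$, with adjacency matrix $A_\Delta$, then the vectors $\hat y-\hat x$ with $y\sim x$ have Gram matrix
\begin{equation}
\label{eq:gram}
\eps\big((1+\kappa)I+\kappa A_\Delta+(1-\kappa)J\big),
\end{equation}
where $J$ is the all-ones matrix.

The first lemma improves \eqref{eq:tri} by averaging over many geodesics.

\begin{lemma}
\label{lem:gap}
Let $\beta\in\{1,2\}$. Suppose that, whenever $\partial(x,v)=i\ge1$, the vertex $v$ has at least $i/\beta$ pairwise non-adjacent neighbours at distance $i-1$ from $x$. Then $\sqrt{\eps d}>0.43$ if $\beta=1$, and $\sqrt{\eps d}>0.32$ if $\beta=2$.
\end{lemma}

\begin{proof}
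Fix $x$, and let $M_i$ be the maximum of $\|\hat v-\hat x\|$ over the vertices $v$ at distance $i$ from $x$. Given such a vertex $v$, take $r\ge i/\beta$ neighbours $w_1,\dots,w_r$ as in the hypothesis. By \eqref{eq:gram} the vectors $\hat w_j-\hat v$ have squared length $2\eps$ and pairwise inner products $\eps(1-\kappa)\le\eps^2$. Their mean therefore has length at most $\sqrt{2\eps/r}+\eps$. The mean of the $\hat w_j$ lies within $M_{i-1}$ of $\hat x$, so
$$
M_i\le M_{i-1}+\sqrt{2\beta\eps/i}+\eps .
$$
By \eqref{eq:eig}, some $\hat v$ has negative inner product with $\hat x$. Hence $\sqrt2<2\sqrt{2\beta\eps d}+\eps d$, which gives the stated bounds.
\end{proof}

For $f:V\to\mathbb R$, let $Pf(x)$ be the mean of $f$ over the neighbours of $x$. Put $L=P-I$, $H_\tau=e^{\tau L}$ and
$$
D(f,g)(x)=\frac1k\sum_{y\sim x}\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),\qquad D(f)=D(f,f).
$$

\begin{lemma}
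\label{lem:buser}
Suppose that $D(H_\tau f)\le B/(4\tau)$ for all $\tau>0$ and all $f:V\to[0,1]$. Then $\isop(\Gamma)\ge0.316\sqrt{\eps/B}$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of a set $X$ with $|X|\le|V|/2$. For any function $g$, the Cauchy--Schwarz inequality gives
$$
\ip{f}{-Lg}=\frac1k\sum_{y\in N(X)}\ \sum_{x\in X,\ x\sim y}\big(g(x)-g(y)\big)\le\sum_{y\in N(X)}\sqrt{D(g)(y)}.
$$
The component of $f$ orthogonal to the constants has squared norm at least $|X|/2$. Thus
$$
(1-e^{-1})\frac{|X|}{2}\le\ip{f}{f-H_{1/\eps}f}=\int_0^{1/\eps}\ip{f}{-LH_\tau f}\,d\tau\le|N(X)|\sqrt{B/\eps},
$$
as required.
\end{proof}

A \emph{quadrangle} is an induced $4$-cycle. We say that $\Gamma$ has \emph{type Q} if every induced path of length $2$ lies in the same positive number of quadrangles and the hypothesis of Lemma \ref{lem:gap} holds with $\beta=1$. We say that $\Gamma$ has \emph{type H} if it has girth $6$ and every path of length $3$ lies in exactly one $6$-cycle.

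\begin{thm}
\label{thm:Q}
If $\Gamma$ has type Q, then $\isop(\Gamma)\ge1/(8\sqrt d)$ and $\eps>1/(6d)$.
\end{thm}

\begin{proof}
We begin with a familiar curvature computation (compare \cite{CHLZ,KKRT}). Fix a vertex $x$ and a function $g$, and write $g_v=g(v)-g(x)$. Expanding the definitions gives
\begin{equation}
\label{eq:bochner}
k^2\big(LD(g)-2D(g,Lg)\big)(x)=\sum_{y\sim x}\sum_{z\sim y}(g_z-2g_y)^2-2\sum_{\{y,y'\}}(g_y-g_{y'})^2,
\end{equation}
where the last sum is over unordered pairs of neighbours of $x$. If $y\sim y'$, we use
$$
(g_{y'}-2g_y)^2+(g_y-2g_{y'})^2\ge2(g_y-g_{y'})^2.
$$
For each quadrangle $x,y,z,y'$ we use
$$
(g_z-2g_y)^2+(g_z-2g_{y'})^2\ge2(g_y-g_{y'})^2.
$$
When the latter inequalities are added, each induced path $x,y,z$ and each non-adjacent pair $\{y,y'\}$ is counted the same number of times. So \eqref{eq:bochner} is non-negative.

Now let $f:V\to[0,1]$. By what we have just shown, $H_\sigma D(H_{\tau-\sigma}f)$ is a non-decreasing function of $\sigma\in[0,\tau]$. It is also the derivative of $H_\sigma\big((H_{\tau-\sigma}f)^2\big)$. Therefore
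$$
\tau D(H_\tau f)\le H_\tau(f^2)-(H_\tau f)^2\le\tfrac14 .
$$
The result follows from Lemma \ref{lem:buser} with $B=1$ and Lemma \ref{lem:gap}.
\end{proof}

In type H the expression \eqref{eq:bochner} can be negative. We therefore transport gradients two steps at a time.

\begin{thm}
\label{thm:H}
If $\Gamma$ has type H, then $\isop(\Gamma)\ge1/(20\sqrt d)$ and $\eps>1/(10d)$.
\end{thm}

\begin{proof}
Let $y$ and $y'$ be at distance $2$, with common neighbour $w$. Define a map $\phi_{yy'}$ from the neighbours of $y$ to the neighbours of $y'$ as follows. It fixes $w$, and it sends $u\ne w$ to the neighbour of $y'$ other than $w$ on the $6$-cycle through $u,y,w,y'$. This vertex is at distance $2$ from $u$. The map is a bijection with inverse $\phi_{y'y}$.

Suppose that $\partial(x,y')=\partial(x,y)+2$. Then $\phi_{yy'}$ sends the neighbours of $y$ that are closer to $x$ to neighbours of $y'$ that are closer to $x$, and $w$ is one further such neighbour of $y'$. By induction, Lemma \ref{lem:gap} applies with $\beta=2$.

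Let $W(g)=P(g^2)-(Pg)^2$, so that $W(g)(y)$ is the variance of $g$ over the neighbours of $y$. Fix an edge $yu$, and let $y'$ range over the vertices at distance $2$ from $y$. Then $\phi_{yy'}(u)=u$ for $k-1$ choices of $y'$. For the other choices, $\phi_{yy'}(u)$ runs once through the vertices $u'$ that are at distance $2$ from $u$ and not adjacent to $y$. Indeed, both the vertices $y'$ and the vertices $u'$ correspond bijectively to the $6$-cycles through $yu$. It follows that
$$
k^2P^2g(u)=\sum_{y'}g\big(\phi_{yy'}(u)\big)+kPg(y).
$$
The last term does not depend on $u$. Taking standard deviations over $u\sim y$, we get $\sqrt{W(P^2g)(y)}\le k^{-2}\sum_{y'}\sqrt{W(g)(y')}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:comm}
W(P^2g)\le P^2W(g).
\end{equation}

Let $f:V\to[0,1]$ and $n\ge0$. Telescoping, and applying \eqref{eq:comm} to the terms with $j$ even, we obtain
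$$
\frac14\ge P^{n+1}(f^2)-(P^{n+1}f)^2=\sum_{j=0}^nP^jW(P^{n-j}f)\ge\frac{n+1}{2}\,W(P^nf).
$$
Now $H_\tau f=\mathbb E\,P^nf$, where $n$ has the Poisson distribution with mean $\tau$. Since $W$ is convex, $W(H_\tau f)\le\mathbb E\,\frac1{2(n+1)}\le\frac1{2\tau}$. Differentiation with respect to $\tau$ gives
$$
|LH_\tau f|=\left|\mathbb E\left[\left(\frac n\tau-1\right)\left(P^nf-\frac12\right)\right]\right|\le\frac1{2\sqrt\tau}.
$$
As $D(g)=W(g)+(Lg)^2$, Lemma \ref{lem:buser} applies with $B=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth} (lower bound)]
A $2$-arc transitive graph of girth $3$ is complete, and then $\isop(\Gamma)\ge1$. Suppose that the girth is $4$. Every path of length $2$ lies in exactly $c_2-1\ge1$ quadrangles. The other condition for type Q follows from a standard count (compare \cite{Mulder}).

Let $\partial(x,v)=i\ge2$, and let $v'$ be a neighbour of $v$ at distance $i-1$ from $x$. Let $S$ be the set of the other such neighbours, and let $U$ be the set of neighbours of $v'$ at distance $i-2$ from $x$. Each vertex of $U$ has exactly $c_2-1$ neighbours in $S$, and each vertex of $S$ has at most $c_2-1$ neighbours in $U$. So $|S|\ge|U|$, and by induction $|S|+1\ge i$. As there are no triangles, $\Gamma$ has type Q, and Theorem \ref{thm:Q} applies.
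\end{proof}

\section{Upper bounds for $\isop(\Gamma)$}
\label{sec:ub}

\begin{lemma}
\label{lem:cover}
Let a group $G$ act $s$-arc transitively, with finite vertex stabilisers, on an infinite locally finite graph $Y$. Suppose that $G$ is residually finite and has a subgroup of finite index that maps onto $\Z$. Then $Y$ covers a sequence of finite $s$-arc transitive graphs with $d\to\infty$ and $\isop=O(1/d)$. If $Y$ has finite girth, these graphs can be taken to have the same girth as $Y$.
\end{lemma}

\begin{proof}
Let $g$ be the girth of $Y$ if this is finite, and let $g=3$ otherwise. Only finitely many elements of $G$ move a given vertex by distance at most $g$. Hence there is a normal subgroup $M$ of finite index which maps onto $\Z$ and whose non-identity elements move every vertex by more than $g$. The group $M$ is finitely generated, so its abelianisation modulo torsion is $\Z^r$ for some $r\ge1$. For even $n$, let $M_n$ be the kernel of $M\to(\Z/n\Z)^r$. It is characteristic in $M$ and thus normal in $G$. So $G$ acts $s$-arc transitively on the finite graph $Y_n=Y/M_n$. The map $Y\to Y_n$ is a covering, it is injective on cycles of length at most $g$, and cycles of length at most $g$ lift to cycles.

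Let $R$ be a set of representatives for the finitely many $M$-orbits on $Y$. The vertex set of $Y_n$ is identified with $R\times(\Z/n\Z)^r$. Along an edge, each of the last $r$ coordinates changes by $O(1)$. Conversely, changing one of them by $1$, or changing the element of $R$, takes $O(1)$ steps. So $Y_n$ has diameter of order $n$. The set $X$ of vertices whose last coordinate lies in $\{1,\dots,n/2\}$ contains half of the vertices, and $|N(X)|=O(|X|/n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:girth} and \ref{thm:eight} (upper bounds)]
An infinite finitely generated Coxeter group is linear, hence residually finite, and has a subgroup of finite index that maps onto $\Z$ \cite{CLR}.

For $g\ge6$, let $Y$ be the graph of the regular tiling $\{g,3\}$ of the Euclidean or hyperbolic plane. It has girth $g$, and the Coxeter group $[g,3]$ acts on it $2$-arc transitively. So Lemma \ref{lem:cover} applies.

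For $g=5$, let $Y$ be the graph of the regular tessellation $\{5,3,3,3\}$ of hyperbolic $4$-space. In the Coxeter group $[5,3,3,3]$ the stabiliser of a vertex is $S_5$, acting naturally on the five neighbours. Lemma \ref{lem:cover} gives $2$-arc transitive graphs with $\isop=O(1/d)$ and girth at most $5$. By the lower bound in Theorem \ref{thm:girth}, their girth is exactly $5$.

Finally, the incidence graph of the generalised hexagon associated with $G_2(3^e)$ is $7$-arc transitive and has valency $3^e+1$. Let $Y$ be its universal covering tree, and let $G$ consist of all lifts of its automorphisms. Then $G$ has a non-trivial free subgroup of finite index, so Lemma \ref{lem:cover} applies with $s=7$.
\end{proof}

\section{Graphs with a small spectral gap}
\label{sec:gap}

We keep the notation of section \ref{sec:lb}, and add some for the case $c_2=1$. In that case every $4$-cycle lies in a clique, and every edge lies in a unique maximal clique, which we call a \emph{line}. A line has $s+1$ vertices, where $s=a_1+1$, and each vertex is on $\ell=k/s\ge2$ lines. Thus $b_1=k-s\ge k/2$. A walk is \emph{reduced} if consecutive edges lie on different lines. Let $h\le t$ be maximal such that $b_1=\dots=b_h$.

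If $v_0,\dots,v_i$ is a geodesic and $1\le i\le h$, then $v_i$ has exactly $s$ neighbours within distance $i$ of $v_0$. These must be the other vertices of the line $v_{i-1}v_i$. By induction,
\begin{equation}
\label{eq:reduced}
\text{reduced walks of length at most $h+1$ are geodesics, and } c_1=\dots=c_h=1.
\end{equation}
We call $\Gamma$ \emph{tree-like} if $c_2=1$ and $h=t$.

\begin{thm}
\label{thm:structure}
Consider a sequence of $t$-distance transitive graphs of valency $k\ge3$, where $2\le t\le d$ and all parameters may vary. Suppose that $\eps\to0$, that no graph in the sequence is tree-like, and that one of the following holds:
\begin{enumerate}[\rm (A)]
\item each graph contains an isometric cycle of even length at most $2t$;
\item $t\ge8$ and $k\to\infty$;
\item $t\to\infty$.
\end{enumerate}
Then all but finitely many of the graphs have type Q or type H.
\end{thm}

Fix such a sequence for the rest of this section, and suppose for a contradiction that none of its members has type Q or H. Asymptotic notation refers to this sequence. We pass to subsequences freely, so that each integer parameter we consider is either constant or tends to infinity. By \eqref{eq:eig} and \eqref{eq:tri}, $d\to\infty$ and $u_i\to1$ for fixed $i\le t$. Hence $\delta_i>0$ for fixed $i<t$, by \eqref{eq:rec}.

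The first lemma is in the spirit of Terwilliger's tree bound for eigenvalue multiplicities \cite{Terwilliger}.

\begin{lemma}
\label{lem:head}
Suppose that $c_2=1$. Then $h$ is bounded. If $h\ge3$ then $k$ is bounded, and if $h=2$ then $s$ is bounded.
\end{lemma}

\begin{proof}
We have $h<t$ and $b_{h+1}<b_1$. Since $b_1\ge2$ and $k\le2b_1$, \eqref{eq:rec} gives $\delta_i\le\delta_{i-1}/2+2\eps u_i$ for $1\le i\le h$, as long as $\delta_{i-1}$ and $u_i$ are positive. For $\eps\le1/24$ it follows by induction that $0<\delta_i\le6\eps u_i$ for all $i\le h$. Hence
$$
u_h>u_{h+1}\ge(1-6\eps)^{h+1}.
$$

Fix an edge $yx$, and consider a reduced walk $y,x,\dots,w$ of length $h+1$. Call the $b_1$ neighbours of $w$ off the last line of this walk the \emph{children} of $w$. All of them are at distance $h+1$ from $x$. Since $b_{h+1}<b_1$, some child $w'$ is at distance $h$ or $h+1$ from $y$, and so $\ip{\hat w'}{\hat y}\ge u_{h+1}$. By \eqref{eq:eig}, some neighbour $w''$ of $w$ has $\ip{\hat w''}{\hat y}\le(1-\eps)u_{h+1}$. This neighbour must be at distance $h+2$ from $y$, so it is a child. The vector $\xi_w=\hat w'-\hat w''$ satisfies
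$$
\ip{\xi_w}{\hat y-\hat x}\ge\eps u_{h+1},\qquad\|\xi_w\|^2\le8\eps .
$$

Suppose that we have $n$ such walks, and that any two of their ends $w_1,w_2$ are joined by a reduced walk of length between $1$ and $h-1$ which begins and ends on their last lines. By \eqref{eq:reduced}, the distance from a child of $w_1$ to a child of $w_2$ is at most $h+1\le t$ and does not depend on the children chosen. So the vectors $\xi_w$ are pairwise orthogonal, and Bessel's inequality gives
$$
n(1-6\eps)^{2h+2}\le nu_{h+1}^2\le16 .
$$
If $h\ge3$, let the last $\lfloor(h-1)/2\rfloor$ steps of the walk vary freely. Then $n\ge b_1^{(h+1)/5}$, so $h$ and $b_1$ are bounded. If $h=2$, let the last vertex vary on a fixed line. Then $n=s$.
\end{proof}

\begin{lemma}
\label{lem:k}
We have $k\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $k$ is constant. If $t$ is bounded, then (A) holds, with a cycle of constant length $2j\ge4$. Two opposite edges of this cycle give vectors of squared length $2\eps$ with inner product $2\delta_{j-1}$. So $\delta_{j-1}\le\eps$, and \eqref{eq:rec} gives $b_{j-1}\ge ku_{j-1}=k-o(1)$. This contradicts $b_{j-1}\le k-1$.

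If $t\to\infty$, a subsequence converges locally to an infinite distance transitive graph of valency $k$. By Macpherson's theorem \cite{Macpherson}, every block of such a graph is a clique. In particular it has $c_2=1$ and $b_i=b_1$ for all $i\ge1$. Hence $c_2=1$ and $h\to\infty$ along our sequence, contrary to Lemma \ref{lem:head}.
\end{proof}

\begin{lemma}
\label{lem:c2}
We have $c_2=1$.
\end{lemma}

\begin{proof}
Suppose that $c_2\ge2$. We will show that $\Gamma$ has type Q. Every quadrangle $x,y,z,y'$ satisfies
\begin{equation}
\label{eq:quad}
\|\hat x+\hat z-\hat y-\hat y'\|^2=4\eps(1-\kappa)\le4\eps^2.
\end{equation}
Vertices at distance $1$ or $2$ are represented by vectors at least $\sqrt{2\eps}$ apart. So an induced path $y,x,y'$ lies in at most one quadrangle. Let $M$ be the graph induced on the common neighbours of two vertices at distance $2$; up to isomorphism it does not depend on these vertices. We have shown that $M$ is a complete graph with a matching removed.

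We claim that this matching is perfect. Suppose instead that $M$ has a \emph{dominating} vertex, one adjacent to all the others. Then $M$ has no isolated vertex, so the graph $\Delta$ induced on the neighbours of $x$ has diameter $2$, and $k\le1+a_1^2$. By \eqref{eq:gram}, the least eigenvalue of $\Delta$ is at least $-1-1/\kappa\ge-2-o(1)$. A graph with least eigenvalue below $-2$ has an induced subgraph on at most $10$ vertices with the same property \cite{KRS}. By interlacing, the least eigenvalue of $\Delta$ is therefore at least $-2$.

A sufficiently large connected regular graph with least eigenvalue at least $-2$ is either a complete graph minus a perfect matching, or the line graph of a connected graph $F$ that is regular or bipartite semiregular (\cite{CGSS}; see \cite[Section 3.12]{BCN}). The first possibility gives $b_1=1$, contrary to $\kappa\le3$. So $\Delta$ is the line graph of such a graph $F$, which is not a star because $\Gamma$ is not complete. If $y,y'$ are disjoint edges of $F$, then the edges of $F$ that join them are the neighbours of $x$ in the copy of $M$ determined by $y$ and $y'$. In particular they are joined by at least $\max\{1,c_2-2\}$ edges.

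If $F$ is complete bipartite, the neighbours of each vertex of $M$ are two non-adjacent vertices. If $F$ is complete, they form a quadrangle. Either way $M$ is regular and not complete, so it has no dominating vertex. Thus $F$ is neither complete nor complete bipartite. If $F$ were bipartite, two vertices on one side would have different neighbourhoods of the same size, giving two disjoint edges that are not joined. So $F$ is non-bipartite and regular, of valency $p=a_1/2+1\to\infty$. It has $2k/p=O(p)$ vertices, and hence contains a $4$-cycle. So $\Gamma$ contains a quadrangle, $M$ is not complete, and $c_2\ge3$.

\medskip
\textsf{Case 1:} $c_2\ge4$. Suppose that a vertex of $F$ is adjacent to neither end of some edge. Then all its $p$ neighbours are adjacent to both ends, which is impossible as the ends also have valency $p$. So $F$ is complete multipartite, with parts of equal size at least $2$. Two disjoint edges between the same two parts are joined by exactly two edges, and these are disjoint. Hence $M$ has a vertex whose only neighbours are two non-adjacent vertices. As $|M|\ge4$, no vertex of $M$ can be dominating.

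\medskip
\textsf{Case 2:} $c_2=3$. Now $M$ is a path with three vertices. A triangle of $F$ together with a further edge at one of its vertices would give a triangle in $M$, so $F$ is triangle-free. A shortest odd cycle $C$ of $F$ has length $5$, because any two disjoint edges are joined. Every vertex of $F$ has at most two neighbours on $C$. If a vertex had fewer than two, some edge through it would be disjoint from and not joined to some edge of $C$. So $F$ has $5p/2$ vertices, and $k=5p^2/4$.

On the other hand, $2(p-1)^2$ induced paths of length $2$ start at each vertex of $\Delta$. Averaging over the vertices $x$ of $\Gamma$ and their neighbours, we see that this number is $b_1$ times the average degree $4/3$ of $M$. So $b_1=3(p-1)^2/2$, which exceeds $k$ for large $p$.

\medskip
This proves the claim, so every induced path of length $2$ lies in exactly one quadrangle. It remains to check the hypothesis of Lemma \ref{lem:gap} with $\beta=1$, which we do by induction on $i$. Let $\partial(x,v)=i$, and let $v'\sim v$ be at distance $i-1$ from $x$. Let $y_1,\dots,y_{i-1}$ be pairwise non-adjacent neighbours of $v'$ at distance $i-2$ from $x$, and complete each path $y_j,v',v$ to a quadrangle with a vertex $w_j$. Then $\partial(x,w_j)=i-1$. For $j\ne j'$, \eqref{eq:quad} gives
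$$
\|\hat w_j-\hat w_{j'}\|\ge\|\hat y_j-\hat y_{j'}\|-4\eps=\sqrt{2(1+\kappa)\eps}-4\eps>\sqrt{2\eps}.
$$
So $v',w_1,\dots,w_{i-1}$ are distinct and pairwise non-adjacent. Hence $\Gamma$ has type Q, contrary to our assumption.
\end{proof}

By the last three lemmas, $c_2=1$, $k\to\infty$ and $h\le2$. Under each of (A), (B) and (C) we now have $t\ge3$. For directed edges $xy$ and $x'y'$ put
$$
[xy,x'y']=\partial(x,y')+\partial(y,x')-\partial(x,x')-\partial(y,y'),
$$
and call them \emph{parallel} if this number is $2$. This means that $\partial(x,x')=\partial(y,y')=j$ and $\partial(x,y')=\partial(y,x')=j+1$ for some $j$. There are then geodesics from $x$ to $y'$ through $y$ and through $x'$, so
\begin{equation}
\label{eq:par}
\text{if $xy$ and $x'y'$ are parallel and $1\le\partial(x,x')=j<t$, then $c_{j+1}\ge2$.}
\end{equation}
Write $\rho(xy)=(\hat y-\hat x)/\sqrt\eps$. The symbol $\approx$ between numbers or vectors means that they differ by $o(1)$.

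\begin{lemma}
\label{lem:linear}
Suppose that $\ell\to\infty$. For each fixed $i<t$ we have $k-b_i=O(s)$ and $\delta_i/\eps\to1$. Consequently, if the distances between the ends of two edges $xy$ and $x'y'$ are bounded and at most $t$, then
\begin{equation}
\label{eq:bracket}
\ip{\rho(xy)}{\rho(x'y')}\approx[xy,x'y'].
\end{equation}
In particular, two such edges are parallel if and only if $\rho(xy)\approx\rho(x'y')$.
\end{lemma}

\begin{proof}
Let $\partial(x,z)=i\ge1$, and put $\lambda_y=\ip{\hat y}{\hat z}-u_1u_i$ for $y\sim x$. By \eqref{eq:eig} these numbers sum to zero, and so
$$
\sum_{y\sim x}\lambda_y^2=\Big\langle\sum_{y\sim x}\lambda_y(\hat y-\hat x),\ \hat z-\hat x\Big\rangle .
$$
On vectors with sum zero, the matrix \eqref{eq:gram} has norm at most $3\eps(s+1)$. With \eqref{eq:tri} this gives $\sum\lambda_y^2\le6i^2(s+1)\eps^2$. For the $k-b_i$ neighbours $y$ within distance $i$ of $z$ we have $\lambda_y\ge\eps u_i$. Hence $k-b_i=O(s)=o(k)$. Now \eqref{eq:rec} gives $\delta_i/\eps\to1$ by induction. Thus $(1-u_i)/\eps\to i$ for fixed $i\le t$, and \eqref{eq:bracket} follows.
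\end{proof}

Put $\nu=b_1-b_2$. If $x$ and $z$ are at distance $2$, with common neighbour $w$, then exactly $\nu$ neighbours of $x$ off the line $xw$ are at distance $2$ from $z$.

\begin{lemma}
\label{lem:larges}
If $s\to\infty$, then $\nu$ is bounded, $\ell\to\infty$ and $c_3\ge2$.
\end{lemma}

\begin{proof}
Let $\partial(x,z)=2$. Let $m$ be the number of lines through $x$ that contain a neighbour of $x$ within distance $2$ of $z$. If $\ell$ is bounded, so is $m$. If $\ell\to\infty$, then such neighbours $y$ on different lines give almost orthogonal vectors $\rho(xy)$. Each has inner product at least $1-o(1)$ with $(\hat z-\hat x)/\sqrt\eps$, a vector of squared length $4+o(1)$. So $m\le8$.

Let $K$ be a line through $x$ that does not contain the common neighbour of $x$ and $z$. No vertex of $K$ is adjacent to $z$. Each vertex $y\in K\setminus\{x\}$ at distance $2$ from $z$ has a common neighbour with $z$, which is within distance $2$ of $x$. Different vertices $y$ give common neighbours on different lines through $z$, since $K$ contains every triangle and every $4$-cycle with which it shares an edge. Exchanging the roles of $x$ and $z$, we see that there are at most $m$ such vertices $y$. So $\nu\le m^2$.

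By Lemma \ref{lem:head}, $h=1$, so $\nu\ge1$. Fix distinct lines $K,K'$ through a vertex $y$, and fix $x\in K\setminus\{y\}$. Let $\omega$ be the mean of the $s^2$ vectors $\hat v'-\hat v$ with $v\in K\setminus\{y\}$ and $v'\in K'\setminus\{y\}$. Then $\|\omega\|^2=2\delta_1+2\eps/s$.

For each $z'\in K'\setminus\{y\}$, choose a neighbour $w\notin K$ of $x$ at distance $2$ from $z'$, and let $z$ be the common neighbour of $w$ and $z'$. As $c_2=1$, the pentagon $x,y,z',z,w$ is induced. Since $\nu$ is bounded, all but $O(1)$ vertices $v\in K$ and $v'\in K'$ satisfy
$$
\partial(w,v)=\partial(z,v')=2,\qquad\partial(z,v)=\partial(w,v')=3.
$$
Together with \eqref{eq:tri}, this gives $\ip{\hat z-\hat w}{\omega}=2\delta_2+o(\eps)$. By \eqref{eq:rec}, $\delta_1/\eps\approx k/b_1=\ell/(\ell-1)$ and $\delta_2/\eps\ge u_2k/b_1$. Therefore
$$
0\le\frac{\|\hat z-\hat w-\omega\|^2}{2\eps}=1+\frac{\delta_1-2\delta_2}{\eps}+o(1)\le-\frac1{\ell-1}+o(1).
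$$
So $\ell\to\infty$ and $\rho(wz)\approx\omega/\sqrt\eps$.

A given vertex $w$ arises from at most $\nu$ of the $s$ choices of $z'$. We thus obtain two edges $w_1z_1$ and $w_2z_2$ with $w_1\ne w_2$ and $\rho(w_1z_1)\approx\rho(w_2z_2)$. Their ends are within distance $3$ of one another, so they are parallel by Lemma \ref{lem:linear}. As $\partial(w_1,w_2)\le2$ and $c_2=1$, \eqref{eq:par} gives $c_3\ge2$.
\end{proof}

Thus $\ell\to\infty$ whether or not $s$ is bounded, and Lemma \ref{lem:linear} is available from now on.

\begin{lemma}
\label{lem:geodetic}
The number $s$ is bounded, and $c_i=1$ for each fixed $i\le t$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:larges} it suffices to prove the second statement. Suppose that the least $i$ with $c_i\ge2$ is constant, so that $3\le i\le t$. For any geodesic $v_0,\dots,v_i$ there is a neighbour $v\ne v_1$ of $v_0$ with $\partial(v,v_i)=i-1$. Since $c_{i-1}=1$, each such $v$ satisfies one of the following:
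\begin{enumerate}[\rm (i)]
\item $\partial(v,v_{i-1})=i$, so that $v_0v$ is parallel to $v_{i-1}v_i$;
\item $\partial(v,v_{i-1})=i-1$.
\end{enumerate}

\textsf{Case 1:} $h=2$ and $i=3$. The walk $v,v_1,v_2,v_3$ would be reduced if $v$ were on the line $v_0v_1$, contrary to \eqref{eq:reduced}. So $v,v_0,v_1,v_2$ is reduced, and (i) holds. Then $\rho(v_0v)\approx\rho(v_2v_3)$, which determines $v$. Hence $c_3=2$. If $s\ge2$, we may replace $v_0$ by a third vertex of the line $v_0v_1$. We obtain parallel edges starting at adjacent vertices, contrary to \eqref{eq:par}. So $s=1$, and $\Gamma$ has type H, which we have excluded.

\medskip
\textsf{Case 2:} $h=1$ or $i\ge4$. Choose a geodesic $v_0,\dots,v_i$ uniformly at random. We show that each of (i) and (ii) holds for some $v$ with probability $o(1)$, which is a contradiction.

We start with (ii). Given $v_0,\dots,v_{i-1}$, there are $a_{i-1}$ choices for $v$, and each allows at most $a_{i-1}$ of the $b_{i-1}$ choices for $v_i$. If $s$ is bounded, the probability is at most $a_{i-1}^2/b_{i-1}=o(1)$. If $s\to\infty$, then $i=3$ and $\nu=O(1)$ by Lemma \ref{lem:larges}. The vertices $v$ off the line $v_0v_1$ then contribute at most $\nu a_2/b_2=O(s/k)=o(1)$. A vertex $v$ on that line is one of the $\nu$ neighbours of $v_1$ off the line $v_1v_2$ at distance $2$ from $v_3$. Given $v_1,v_2,v_3$, this confines $v_0$ to at most $\nu$ lines through $v_1$, which has probability at most $\nu s/b_2=o(1)$.

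For (i), fix $v_0,\dots,v_{i-2}$ and put $x=v_{i-2}$. There are $b_{i-2}b_{i-1}=(1-o(1))k^2$ continuations $w=v_{i-1}$, $z=v_i$. Fix also a neighbour $v$ of $v_0$, and let $S$ be the set of continuations for which $wz$ is parallel to $v_0v$. It suffices to show that $|S|=o(k)$. Every member of $S$ satisfies $\rho(wz)\approx\rho(v_0v)$, so it is determined by $w$.

If $i\ge4$, two members of $S$ would be parallel by Lemma \ref{lem:linear}, contrary to \eqref{eq:par} and $c_2=c_3=1$. If $s\to\infty$, the same reasoning shows that the vertices $w$ are pairwise non-adjacent, so $|S|\le\ell=o(k)$.

There remains the case where $h=1$ and $s$ is bounded. Take $w_0z_0\in S$, and a neighbour $y$ of $x$ off the line $xw_0$ at distance $2$ from $z_0$. Then $[w_0z_0,xy]=1$. By \eqref{eq:bracket}, every $wz\in S$ has $[wz,xy]=1$, that is, $\partial(w,y)=\partial(z,y)$. This common value is $2$, because $w$ is the only common neighbour of $x$ and $z$. Let $z'$ be the common neighbour of $y$ and $z$. The pentagon $x,w,z,z',y$ is induced, so $[wz,yz']=1$ and $\ip{\rho(v_0v)}{\rho(yz')}\approx1$. By almost orthogonality, the vertices $z'$ with this property lie on at most four lines through $y$. Each of those that occur is at distance $2$ from $x$, and so is at distance $2$ from at most $a_2$ vertices $w$. Thus $|S|\le4sa_2=O(1)$.
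\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:geodetic}, the length of the cycle in (A) tends to infinity. So in all cases $t\ge8$ and $c_3=c_4=1$. Also $s$ is constant and $h\in\{1,2\}$.

Take a reduced walk of length $h$ that begins with an edge $yx$ and ends at $x_0$; if $h=1$, then $x_0=x$. Put $n=36s+5$ and $n'=16n+4$. Choose neighbours $w_1,\dots,w_{n'}$ of $x_0$ on distinct lines, all different from the last line of the walk. Since $b_{h+1}<b_1$ and $c_{h+1}=1$, each $w_i$ has a neighbour $z_i$ off the line $x_0w_i$ with $\partial(z_i,y)=h+1$. By \eqref{eq:reduced}, $[w_iz_i,xy]=1$. Whenever $\partial(z_i,z_j)=3$, let $v_{ij}$ be the neighbour of $z_i$ at distance $2$ from $z_j$.

The vertices just named form a connected set $U$ of bounded size, lying within distance $3$ of $x_0$. We may assume that the distances between them do not vary along the sequence. By Lemma \ref{lem:linear}, in the limit we may identify $U$ with a set of points in a Euclidean space such that
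$$
\|u-u'\|^2=2\,\partial(u,u')\qquad(u,u'\in U).
$$
The differences of these points generate an integral lattice. It is generated by \emph{roots}, that is, vectors of squared length $2$. By Witt's theorem (see \cite[Section 3.10]{BCN}) it is an orthogonal sum of lattices of types $A$, $D$ and $E$. So it embeds in an orthogonal sum of copies of $\Z$ and $E_8$, and we work in this larger lattice. There two unit vectors are equal, opposite or orthogonal. A root is either one of the $240$ roots of a summand $E_8$, or a sum of two orthogonal unit vectors.

The roots $z_i-w_i$ are distinct, by \eqref{eq:par}, and each has inner product $1$ with $y-x$. As $n'>240$, the root $y-x$ is a sum of two unit vectors. For one of them, say $\alpha$, at least $n'/2$ indices $i$ satisfy $z_i-w_i=\alpha+\gamma_i$, where the $\gamma_i$ are distinct unit vectors orthogonal to $\alpha$. Keep only these indices.

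The roots $r_i=w_i-x_0$ are pairwise orthogonal, so a unit vector is orthogonal to all but at most two of them. Discard the indices $i$ with $\ip{r_i}{\alpha}\ne0$. For each remaining $i$, there are at most seven indices $j\ne i$ for which one of $\ip{\gamma_i}{\gamma_j}$, $\ip{\gamma_i}{r_j}$ and $\ip{r_i}{\gamma_j}$ is non-zero. We can therefore choose $n$ indices for which the vectors $\xi_i=r_i+\gamma_i$ are orthogonal to one another and to $\alpha$. For these indices,
$$
z_i=x_0+\alpha+\xi_i,\qquad\|\xi_i\|^2=\|z_i-x_0\|^2-1=3,
$$
and hence $\partial(z_i,z_j)=3$ for $i\ne j$.

Let $r_{ij}=v_{ij}-z_i$. As $\|z_j-v_{ij}\|^2=4$, we have $\ip{r_{ij}}{\xi_j}-\ip{r_{ij}}{\xi_i}=2$. Both inner products are integers of absolute value at most $\sqrt6$, so there are three cases.

\medskip
\textsf{Case 1:} $\ip{r_{ij}}{\xi_i}=-2$. Then $\eta=\xi_i+r_{ij}$ is a unit vector with $\ip{\eta}{\xi_i}=1$, so it is orthogonal to $\alpha$. Thus $v_{ij}=x_0+\alpha+\eta$ is a common neighbour of $x_0$ and $z_i$, and $v_{ij}=w_i$. This contradicts $\ip{r_i}{\alpha}=0$, so the case does not occur.

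\medskip
\textsf{Case 2:} $\ip{r_{ij}}{\xi_i}=-1$ and $\ip{r_{ij}}{\xi_j}=1$. Fix $i$. By Bessel's inequality the vertices $v_{ij}$ in question lie on at most six lines through $z_i$, and each of the at most $6s$ resulting roots has inner product $1$ with at most six vectors $\xi_j$. So this case occurs for at most $36sn$ pairs $(i,j)$.

\medskip
\textsf{Case 3:} $\ip{r_{ij}}{\xi_j}=2$. Fix $j$. Then $\xi_j-r_{ij}$ is a unit vector having inner product $1$ with $\xi_j$, so there are at most three possibilities for $r_{ij}$. No root occurs for two values of $i$, by \eqref{eq:par} and $c_4=1$. So this case occurs for at most $3n$ pairs.

\medskip
Altogether $n(n-1)\le(36s+3)n$, contrary to the choice of $n$.
\end{proof}

\section{Proof of Theorems \ref{thm:even} and \ref{thm:eight}}
\label{sec:proofs}

\begin{lemma}
\label{lem:weiss}
If $t\ge8$ and $k\ge3$, then a $t$-distance transitive graph is not tree-like.
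\end{lemma}

\begin{proof}
Suppose that it is. By \eqref{eq:reduced}, a reduced walk of length $8$ is the only geodesic between its ends. So $\Aut(\Gamma)$ is transitive on such walks. Weiss \cite{Weiss} proved that no finite graph of valency at least $3$ is $8$-arc transitive, and this excludes $s=1$. It also excludes $\ell=2$, for then $\Gamma$ would be the line graph of a $9$-arc transitive graph of valency $s+1\ge3$.

So all valencies in the incidence graph of vertices and lines are at least $3$. In that graph, the stabiliser of any vertex is transitive on the non-backtracking walks of length $15$ that start there. Van Bon and Stellmacher \cite{vBS} proved that, in a finite graph with all valencies at least $3$, this is impossible for any length greater than $9$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:even} and \ref{thm:eight} (lower bounds)]
Complete graphs satisfy \eqref{eq:main} with $c=1$, so we leave them aside.

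We claim that there are constants $\eps_0>0$, $k_0$ and $t_0$ such that every graph covered by Theorem \ref{thm:even}, or by Theorem \ref{thm:eight}(a) or (b), has type Q or H if $\eps<\eps_0$. Otherwise there is a sequence of graphs of neither type with $\eps\to0$ that satisfies (A), (B) or (C). Since $d\to\infty$, this remains true when $t$ is replaced by $\min\{t,d\}$. In case (A) the graphs are not tree-like, by \eqref{eq:reduced}, because an isometric cycle of length $2j$ gives $c_j\ge2$. In cases (B) and (C) they are eventually not tree-like, by Lemma \ref{lem:weiss}. This contradicts Theorem \ref{thm:structure} and proves the claim. For distance transitive graphs Lemma \ref{lem:weiss} is not needed, since we may take $t=d$, and $b_d=0$.

If $\eps<\eps_0$, then Theorems \ref{thm:Q} and \ref{thm:H} give \eqref{eq:main} with $c=1/20$. If $\eps\ge\eps_0$, let $f$ be the indicator function of a set $X$ with $|X|\le|V|/2$. Then
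$$
|N(X)|\ge\ip{f}{-Lf}\ge\frac{\eps_0|X|}{2},
$$
and $k-\theta\ge\eps_0k$. Hence \eqref{eq:main} holds in all cases with $c=\min\{1/20,\eps_0/2\}$.
\end{proof}

\end{document}
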